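\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Upgrades, Showrooming, and Efficient Steering:\\
A Short Proof of a Theorem of Bergemann and Bonatti}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergemann and Bonatti show that a platform selling managed advertising campaigns does best by matching consumers and products efficiently, and they derive the menus that sellers then offer on and off the platform. We give an elementary proof. Profit on both sales channels is bounded by a sum over quality upgrades, and each term of the sum depends on one posted price. This single bound yields existence, uniqueness, and revenue optimality, with no optimal control and no regularity condition. The revenue comparison is among campaigns in which consumers buy from the advertised seller, a condition implicit in the original argument. An example shows that it cannot be removed.
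\end{abstract}

\newpage

\section{Introduction}

\subsection{Motivation}

A seller that advertises on a digital platform usually runs a store of its own as well. The platform's data let the seller tailor an offer to each consumer, but the consumer can decline it and go to the store. Store prices thus cap what the seller earns from advertising, and with it what the platform can charge.

\citet{bb}, henceforth BB, study this problem with competing sellers of quality-differentiated goods. Their main theorem consists of their Propositions 2--4.\footnote{Numbering and comparisons refer to the arXiv version of April 2023.} It says that efficient steering maximizes the platform's revenue, and it describes the unique symmetric equilibrium that results. Consumers consider only the advertised brand, they receive the efficient quality on the platform, and they face lower qualities and higher prices off it.

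The original proof first reduces a seller's problem to the choice of an off-platform rent function. It then solves that problem through a Hamiltonian and a costate equation. Finally, it compares the solution with that of a second problem, in which the platform and the sellers act as a coalition. Two steps are left to the reader. One is the ironing needed when the relaxed solution is not monotone. The other is that the coalition wants efficient matching. This takes an argument, because a better match also gives the consumer a better option at the store.

\subsection{Results}

We replace all of these steps by a monopoly problem in one variable. View a product of quality $q$ as a stack of upgrades $z\in[0,q]$. Upgrade $z$ costs $z$ to produce. If the store charges $r$ for it, then an advertisement can earn at most
\[
\bigl(\min\{x,r\}-z\bigr)^{+}
\]
from this upgrade and a consumer who values it at $x$. This expression involves the price of no other upgrade, so each upgrade can be priced separately. The optimal prices rise with cost (Lemma \ref{lem:one}), so they fit together into a menu whether or not the distributions are regular. The expression is also nondecreasing in $x$ for \emph{every} $r$, so the best match is the consumer's favorite seller.

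The result is one upper bound on profit (Lemma \ref{lem:split}). Applied to a deviating seller, it establishes the equilibrium, and its case of equality gives uniqueness (Proposition \ref{prop:menu}). Applied to any other campaign, it gives revenue optimality (Proposition \ref{prop:opt}). No result of BB is used.

Section \ref{sec:scope}, which is not needed for the proof, concerns the scope of the theorem. BB's coalition argument values a match as a sale by the advertised seller to a consumer who knows her value. We state this condition explicitly and show that the revenue claim is false without it (Proposition \ref{prop:ex}).

\subsection{Related Literature}

Pricing a product line one increment at a time is a classical method. It is due to \citet{gls} and \citet{wilson}, and \citet{jm} use it under the name of upgrades. \citet{ns} treat bunching in this way without optimal control, and \citet{augias} connects the method to ironing in general. Our Lemma \ref{lem:one} is a revealed-preference argument of the kind systematized by \citet{topkis}.

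Bounding the platform's revenue by joint profit less the sellers' outside options is BB's idea. It also appears in \citet{bbw}, whose sellers have a single product. Their one-firm profit function is the zero-cost case of (\ref{eq:R}) below. Our contribution is to observe that profit under showrooming splits by upgrade. BB's multiproduct model is then an integral of such single-product problems, in which matching and pricing are settled together.

\section{Model}

\paragraph{Sellers and Consumers}
The model is that of BB. There are $J\geq2$ sellers, and quality $q\geq0$ costs $q^2/2$, as in \citet{mr}. Each of a unit mass of consumers buys at most one product. She obtains $\theta_jq-p$ from buying quality $q$ from seller $j$ at price $p$.

\paragraph{Information}
The values $\theta_j$ are i.i.d.\ with distribution $F$. A consumer starts out knowing only their expectations $m_j$, which are i.i.d.\ with distribution $G$. Both distributions have densities on $[\theta_L,\theta_H]\subset\mathbb{R}_+$, and $\theta_H$ is the top of the support of $F$. Write
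\[
V=\max_j\theta_j,\qquad M=\max_jm_j,
\]
and call the seller with $\theta_j=V$ the consumer's \emph{favorite}. The platform observes $\theta$. The consumer's own information does not let her rule out that an advertised seller is her favorite.

\paragraph{On and Off Platform}
Each seller's store posts a menu, which is a compact set of pairs $(q,p)\in\mathbb{R}^2_+$ that contains $(0,0)$. A consumer's first store visit is free, and later visits are costly. A share $1-\lambda$ of consumers shop only at stores. The remaining share $\lambda\in(0,1]$ first see one advertised pair $(q,p)$ on the platform and learn their value for the advertiser.\footnote{If $\lambda=0$, there is no platform. If $J=1$, there is only one selection rule, and the derivation of the menus below is unchanged.} They may take that offer or buy at a store.

\paragraph{Timing and Equilibrium}
The platform announces a selection rule and asks each seller for a fixed budget. The sellers simultaneously post menus and decide whether to pay. Those who pay submit an offer $(q_j(\theta),p_j(\theta))$ for every profile $\theta$. The rule then picks the advertiser as a function of $\theta$ and the submissions, and consumers shop. \emph{Efficient steering} picks the participant with the largest surplus $\theta_jq_j(\theta)-q_j(\theta)^2/2$.

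\begin{definition}[Equilibrium]\quad\newline
An equilibrium is a symmetric perfect Bayesian equilibrium in which consumers believe, on and off the path, that all sellers post the same menu. Under efficient steering, they also take the advertiser to be their favorite.
\end{definition}

Both beliefs are BB's. The first is their Definition 1, and the second is the starting point of the proof of their Proposition 2. We verify that both are correct on the path. Ties are also broken as in BB: an indifferent consumer visits the seller with the highest expected value, and she takes the advertised product over a store product.

\section{A First Example: Single Upgrade}

Suppose that each seller has one indivisible good, with cost $z$ and store price $r\in[0,\theta_H]$. Off-platform demand is $D(r)=(1-\lambda)(1-G^J(r))$. An on-platform consumer who is matched with her favorite can be charged $\min\{V,r\}$, and is worth serving when this covers the cost. Joint profit is therefore
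\begin{equation}\label{eq:R}
R(r,z)=(r-z)^+D(r)+\lambda\,\E\bigl(\min\{V,r\}-z\bigr)^+ .
\end{equation}
For $r\geq z$, the second term equals $\lambda\int_z^r(1-F^J(x))\dd x$.

\begin{lemma}[Single Upgrade]\label{lem:one}\quad\newline
For each $z\in[0,\theta_H)$, the function $R(\cdot,z)$ has a maximizer $r^*(z)$, which is unique for all but countably many $z$. Every selection $r^*$ is nondecreasing and satisfies $r^*(z)>z$ and $r^*(z)\geq\theta_L$.
\end{lemma}

All proofs are in the Appendix. We fix a selection $r^*$ and set
\[
\Pi^*=\int_0^{\theta_H}R(r^*(z),z)\dd z .
\]

\section{Upgrades and Showrooming}

\subsection{Consideration Sets}\label{sec:search}

Given a menu and a value $x\in[0,\theta_H]$, let $\widehat U(x)$ be the maximum of $xq-p$ over the menu, and let $\widehat q(x)$ be a quality that attains it. The function $\widehat U$ is nondecreasing. A consumer who believes that all menus are alike therefore spends her free visit on the seller with the highest expected value and never pays for a second visit, as in \citet{diamond}.

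Off the platform, this is the seller with $m_j=M$. On the platform, under efficient steering, it is the advertiser, so she compares the advertisement with that seller's menu alone. Under any rule, the free visit guarantees her $\widehat U(\theta_j)$ when $j$ is the advertiser.

\subsection{A Bound on Profit}

Every menu has implicit upgrade prices. The price of upgrade $z$ is the value at which consumers begin to buy more than $z$:
\[
r(z)=\text{the length of }\{x\in[0,\theta_H]:\widehat q(x)\leq z\},\qquad z\geq0 .
\]
Conversely, the prices $r^*$ define a store tariff and an advertised tariff for $q\in[0,\theta_H]$:
\begin{equation}\label{eq:tariffs}
\widehat p^{\,*}(q)=\int_0^qr^*(z)\dd z,\qquad
p^*(q)=\int_0^q\min\{q,r^*(z)\}\dd z .
\end{equation}
Seller $j$ uses \emph{upgrade pricing} if it posts $\widehat p^{\,*}$ and, at every $\theta$, submits quality $\theta_j$ at price $p^*(\theta_j)$. We write $\widehat q^{\,*}$ and $\widehat U^*$ for the choices and rents under $\widehat p^{\,*}$.

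\begin{lemma}[Profit by Upgrade]\label{lem:split}\quad\newline
Every menu satisfies $\widehat U(x)=\int_0^x\widehat q(s)\dd s=\int_0^\infty(x-r(z))^+\dd z$. The seller's profit from a consumer with value $x$ is at most
\begin{align}
&\int_0^{\theta_H}(r(z)-z)^+\,\mathbf 1_{\{x\geq r(z)\}}\dd z
&&\text{if she chooses from the menu,}\label{eq:off}\\
&\int_0^{\theta_H}\bigl(\min\{x,r(z)\}-z\bigr)^+\dd z
&&\text{if she also sees any advertisement of this seller.}\label{eq:on}
\end{align}
Upgrade pricing earns exactly (\ref{eq:off}) and (\ref{eq:on}) with $r^*$ in place of $r$. It leaves the rent $\widehat U^*(x)=\int_0^{\theta_H}(x-r^*(z))^+\dd z$ on both channels.
\end{lemma}

The bound (\ref{eq:on}) is nonnegative and nondecreasing in $x$, and a consumer's value for the advertiser is at most $V$. Suppose that all sellers post the same menu and that on-platform consumers buy only from the advertiser. Taking expectations of (\ref{eq:off}) at $x=M$ and of (\ref{eq:on}) at $x=V$, we obtain, for every selection rule,
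\begin{equation}\label{eq:key}
\text{joint gross profit of the sellers}\ \leq\ \int_0^{\theta_H}R(r(z),z)\dd z\ \leq\ \Pi^* .
\end{equation}

\section{Equilibrium and Platform Revenue}

Let $\overline\Pi$ be the supremum, over common menus, of joint profit from off-platform consumers alone. By (\ref{eq:off}), $\overline\Pi\leq\Pi^*$. Define the budget $t^*=(\Pi^*-\overline\Pi)/J$.

BB express off-platform quality through the virtual value
\[
\psi(x)=x-\frac{1-\lambda F^J(x)-(1-\lambda)G^J(x)}{(1-\lambda)JG^{J-1}(x)g(x)},
\]
which is defined when $\lambda<1$ and the density $g$ of $G$ is positive on $(\theta_L,\theta_H)$. Its ironed version $\overline\psi$ is defined as in \citet{myerson}. Let $\Psi:[0,1]\to\mathbb{R}$ satisfy $\Psi(G^J(x))=\int_{\theta_L}^x\psi\dd G^J$. Then $\overline\psi(x)$ is the right derivative at $G^J(x)$ of the greatest convex minorant of $\Psi$.

The next two propositions together are BB's theorem.

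\begin{proposition}[Equilibrium Menus]\label{prop:menu}\strut
\begin{enumerate}
\item Under efficient steering with budget $t^*$, it is an equilibrium for all sellers to participate and use upgrade pricing. Each on-platform consumer considers only the advertiser $j$, who is her favorite, and buys the advertised quality $\theta_j$.

\item The rent of value $x$ is $\int_{\theta_L}^x\widehat q^{\,*}(s)\dd s$ on both channels. Qualities are higher and prices are lower on the platform: $\widehat q^{\,*}(x)<x$ for almost every $x$, and $p^*\leq\widehat p^{\,*}$.

\item Every equilibrium with participation under efficient steering has these same trades, up to null sets.

\item When $\psi$ is defined, $\widehat q^{\,*}=\max\{0,\overline\psi\}$ almost everywhere. If $\max\{0,\psi\}$ is nondecreasing, then $\widehat q^{\,*}=\max\{0,\psi\}$ almost everywhere.
\end{enumerate}
\end{proposition}

\begin{proposition}[Revenue Optimality]\label{prop:opt}\quad\newline
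Take any selection rule, any budgets, and any equilibrium on whose path on-platform consumers buy only from the advertiser. The platform earns at most $Jt^*$, its revenue under efficient steering.
\end{proposition}

\section{Scope of the Revenue Comparison}\label{sec:scope}

Proposition \ref{prop:opt} lets the platform match consumers with sellers in any way, and it lets consumers buy through either of the advertiser's channels. It leaves out advertisements that serve to send a consumer to another seller, whose value she has not been told. Such advertisements amount to partial disclosure, and BB's Proposition 9 shows that pooling values around the mean can be profitable. A selection rule alone can bring about this pooling.

\begin{proposition}[Pooling through Steering]\label{prop:ex}\quad\newline
Let $J=3$ and $\lambda=1/10$, and let $F$ be uniform on $[0,1]$. Let consumers observe each $\theta_j$ with independent normal noise of sufficiently large variance. Then some campaign has an equilibrium in which consumers sometimes leave the advertiser and the platform earns more than $Jt^*$.
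\end{proposition}

\section{Conclusion}

Showrooming ties a seller's two channels together, but it does so separately for each upgrade. The platform's campaign and the sellers' product lines can therefore be read off the single-product profit function (\ref{eq:R}). Virtual values and ironing are needed only to restate the answer in its original form.

\newpage

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:one}]
The function $R(\cdot,z)$ is continuous, vanishes for $r\leq z$, is positive at $\theta_H$, and equals $(r-z)^+$ for $r\leq\theta_L$. So maximizers exist, exceed $z$, and are at least $\theta_L$.

Let $z<z'$ have maximizers $r$ and $r'$, and suppose that $r>r'$. At any cost $c\leq r'$, the gain from raising the price from $r'$ to $r$ is
\[
R(r,c)-R(r',c)=\underbrace{(r-r')D(r)+\lambda\int_{r'}^r(1-F^J(x))\dd x}_{>0}\ -\ (r'-c)\bigl(D(r')-D(r)\bigr).
\]
At $c=z'$ the gain is at most zero, which requires $D(r')>D(r)$. At $c=z<z'$ it is then negative, contradicting the optimality of $r$. Hence $r\leq r'$. In particular, distinct costs with several maximizers span disjoint open intervals of prices, so there are only countably many such costs.
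\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
As a maximum of affine functions, $\widehat U$ is convex with subgradient $\widehat q$, and $\widehat U(0)=0$. Thus $\widehat q$ is nondecreasing and $\widehat U(x)=\int_0^x\widehat q(s)\dd s$. The horizontal slice of this area at height $z$ has length $(x-r(z))^+$, which gives the second formula for $\widehat U$.

Profit is surplus minus rent. If the consumer chooses from the menu, then $r(z)\leq x$ for all $z<\widehat q(x)$, and profit is
\[
\int_0^{\widehat q(x)}(x-z)\dd z-\widehat U(x)\ \leq\ \int_0^{\widehat q(x)}(r(z)-z)\dd z .
\]
This is at most (\ref{eq:off}). With an advertisement, surplus is at most $x^2/2$ and rent is at least $\widehat U(x)$, so a sale earns at most
\[
\int_0^{\theta_H}\bigl[(x-z)^+-(x-r(z))^+\bigr]\dd z .
\]
The integrand equals that of (\ref{eq:on}) when $r(z)\geq z$, and it is nonpositive otherwise.

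Under upgrade pricing, a store customer gains $x-r^*(z)$ from upgrade $z$. Because $r^*$ is nondecreasing, the upgrades with $r^*(z)\leq x$ form an initial interval, and it is optimal to buy exactly these.\footnote{Her choice is unique unless $\{z:r^*(z)=x\}$ has positive length. This happens for only countably many $x$, which have probability zero.} This gives the rent $\widehat U^*$ and, since $r^*(z)>z$, the profit (\ref{eq:off}). The advertisement leaves her
\[
x^2-p^*(x)=\int_0^x(x-r^*(z))^+\dd z=\widehat U^*(x),
\]
so she accepts it. It earns $p^*(x)-x^2/2=\int_0^x(\min\{x,r^*(z)\}-z)\dd z$, which is (\ref{eq:on}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:menu}]
(1.) Let the rivals of seller $j$ use upgrade pricing. Each rival $k$ offers the surplus $\theta_k^2/2$, so $j$ is advertised only if $\theta_j=V$, whatever it submits. By Section \ref{sec:search}, its only other customers are the off-platform consumers with $m_j=M$. By symmetry, these two events have probability $1/J$ conditional on $V$ and on $M$, respectively. Lemma \ref{lem:split} thus bounds $j$'s gross profit by $\Pi^*/J$, and upgrade pricing attains the bound.

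A seller that stays out is never advertised and earns at most $\overline\Pi/J=\Pi^*/J-t^*$. So no deviation pays. On the path the menus coincide and the favorite is advertised, so consumers' beliefs are correct.

(2.) The rent formula follows from Lemma \ref{lem:split}, as $r^*\geq\theta_L$ gives $\widehat U^*(\theta_L)=0$. The price comparison is immediate from (\ref{eq:tariffs}). Because $r^*(x)>x$, value $x>0$ declines the upgrades just below $x$ whenever $r^*$ is continuous at $x$. Hence $\widehat q^{\,*}(x)<x$ almost everywhere.

(3.) Whatever its rivals submit, a seller that uses upgrade pricing wins almost every consumer whose favorite it is, and it loses no money on others. It therefore secures a gross profit of $\Pi^*/J$. So both inequalities in (\ref{eq:key}) are equalities in any equilibrium with participation.

By Lemma \ref{lem:one}, the second equality forces $r=r^*$ almost everywhere on $[0,\theta_H)$. As $r$ is nondecreasing and $r^*(z)>z$, also $r=\theta_H$ beyond that interval. Thus $\widehat U=\widehat U^*$, and $\widehat q=\widehat q^{\,*}$ almost everywhere.

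The first equality then forces almost every on-platform consumer to yield $w(V)$, where $w(x)=x^2/2-\widehat U^*(x)$. By part 2, $w$ is strictly increasing from $w(0)=0$. A consumer who values the advertiser at $x\leq V$, buys $q$, and keeps the rent $U\geq\widehat U^*(x)$ yields
\[
w(x)-(x-q)^2/2-\bigl(U-\widehat U^*(x)\bigr).
\]
Hence $x=V$, $q=V$, and $U=\widehat U^*(V)$. Since $\widehat q(V)<V$ almost surely, this product is the advertised one.

(4.) Fix $z\in(0,\theta_H)$. Differentiating (\ref{eq:R}) in $r$ shows that, for $r\geq\max\{z,\theta_L\}$, the profit $R(r,z)$ is a constant minus
\[
\int_{\theta_L}^r(\psi-z)\dd G^J=\Psi(G^J(r))-z\,G^J(r).
\]
This expression is decreasing for $r\leq z$ because $\psi(x)\leq x$. So $r^*(z)$ minimizes it over all of $[\theta_L,\theta_H]$. A line of slope $z$ therefore supports $\Psi$ from below at $G^J(r^*(z))$, and it supports the convex minorant there too. Consequently,
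\begin{equation}\label{eq:cross}
\overline\psi(x)\leq z\ \text{ for }x<r^*(z),\qquad
\overline\psi(x)\geq z\ \text{ for }x>r^*(z).
\end{equation}
If $\max\{0,\psi\}$ is nondecreasing, so is the sign of $\psi-z$, and the minimizing property gives (\ref{eq:cross}) for $\psi$ itself. By (\ref{eq:cross}), almost every value $x$ buys the upgrades below $\overline\psi(x)$ and declines those above it. As $\widehat q^{\,*}(x)<\theta_H$, this says that $\widehat q^{\,*}(x)=\max\{0,\overline\psi(x)\}$, and likewise for $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Under any rule, a seller can stay out and serve the off-platform consumers with $m_j=M$. Deleting from a menu the items priced below cost does not lower profit, and any further visitors can then only add to it. So each seller's net profit is at least $\overline\Pi/J$. By (\ref{eq:key}), the budgets sum to at most $\Pi^*-\overline\Pi=Jt^*$.
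\end{proof}

This completes the proof of the theorem. It remains to verify the example.\bigskip

\begin{proof}[Proof of Proposition \ref{prop:ex}]
\emph{The campaign.} Let $A$ be the event that one value is below $1/4$ and the other two lie in $[3/8,5/8]$. The rule advertises the participant with the highest value, with one exception. If all three participate, $\theta\in A$, and the lowest-valued seller has submitted the null offer $(0,0)$ for $\theta$, the rule shows that offer.

Let each seller submit the null offer when $\theta\in A$ and its own value is the lowest. A consumer who sees a null offer and a value below $1/4$ infers $A$. She visits whichever other seller has the higher posterior mean, and we denote that mean by $X$. Any other advertisement is taken to name her favorite. In place of (\ref{eq:R}), define
\[
\widetilde R(r,z)=(r-z)^+\bigl[D(r)+\lambda\Pr(A,\,X\geq r)\bigr]
+\lambda\,\E\bigl[(\min\{V,r\}-z)^+\,\mathbf 1_{A^c}\bigr],
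\]
and let $\widetilde\Pi=\int_0^1\max_r\widetilde R(r,z)\dd z$. The variable $X$ is atomless, and $V$ has values arbitrarily close to $1$ on $A^c$. So the proof of Lemma \ref{lem:one} applies to $\widetilde R$. Apart from the null offers, let sellers use upgrade pricing based on its maximizers.

A participant cannot affect who is advertised, except by withholding a null offer, and it earns nothing from that consumer either way. By Lemma \ref{lem:split} and symmetry, its gross profit is at most $\widetilde\Pi/3$, which the proposed strategy attains. If it stays out, no null offer is shown, and it earns at most $\overline\Pi/3$. Hence the budget $(\widetilde\Pi-\overline\Pi)/3$ is sustained in equilibrium, and it suffices to show that $\widetilde\Pi>\Pi^*$.

\emph{The comparison.} Let the variance of the noise tend to infinity. Then $M$, and $X$ on $A$, converge to $1/2$ in probability. Put
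\[
e=\frac{\lambda}{1-\lambda}\,\E(V-\tfrac12)^+=\frac{17}{576},\qquad k=\tfrac12-e .
\]
Off-platform demand vanishes at every price above $1/2$, so
\[
\limsup\ \max_rR(r,z)\leq\max\Bigl\{(1-\lambda)(\tfrac12-z)^++\lambda\,\E(\min\{V,\tfrac12\}-z)^+,\ \ \lambda\,\E(V-z)^+\Bigr\}.
\]
The first entry is the maximum for $z\leq k$, and the second for $z\geq k$. Integrating over $z$ gives $\limsup\Pi^*\leq(1-\lambda)\rho+\lambda\,\E w_0(V)$, where
\[
\rho=\tfrac18-\tfrac12e^2,\qquad w_0(x)=\tfrac12x^2-k(x-\tfrac12)^+ .
\]
Now evaluate $\widetilde R$ at $r=1/2-\varepsilon$ for $z\leq k$ and at $r=1$ for $z>k$. Passing to the limit and then letting $\varepsilon\downarrow0$, we get
\[
\liminf\widetilde\Pi\geq(1-\lambda)\rho+\lambda\,\E w_0(V)+\lambda\Pr(A)\bigl(\rho-\E[w_0(V)\mid A]\bigr).
\]
Given $A$, the variable $Y=V-1/2$ is the larger of two independent uniform draws from $[-1/8,1/8]$. Thus $\E Y^-=1/96$, $\E Y^+=5/96$, and $\E Y^2=1/192$. Since $w_0(V)=\frac18-\frac12Y^-+\frac12Y^2+eY^+$ and $e<3/100$,
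\[
\rho-\E[w_0(V)\mid A]=\frac1{384}-\frac{5e}{96}-\frac{e^2}{2}>0 .
\]
Hence $\widetilde\Pi>\Pi^*$ once the variance is large enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Augias(2026)]{augias}
Augias, V. (2026). Ironing without concavity. arXiv:2612.15823.

\bibitem[Bergemann and Bonatti(2024)]{bb}
Bergemann, D. and Bonatti, A. (2024). Data, competition, and digital platforms. \emph{American Economic Review}, 114(8):2553--2595. arXiv:2304.07653.

\bibitem[Bergemann et~al.(2023)]{bbw}
Bergemann, D., Bonatti, A., and Wu, N. (2023). How do digital advertising auctions impact product prices? arXiv:2304.08432.

\bibitem[Diamond(1971)]{diamond}
Diamond, P.~A. (1971). A model of price adjustment. \emph{Journal of Economic Theory}, 3:156--168.

\bibitem[Goldman et~al.(1984)]{gls}
Goldman, M.~B., Leland, H.~E., and Sibley, D.~S. (1984). Optimal nonuniform prices. \emph{Review of Economic Studies}, 51:305--319.

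\bibitem[Johnson and Myatt(2006)]{jm}
Johnson, J.~P. and Myatt, D.~P. (2006). Multiproduct Cournot oligopoly. \emph{RAND Journal of Economics}, 37:583--601.

\bibitem[Mussa and Rosen(1978)]{mr}
Mussa, M. and Rosen, S. (1978). Monopoly and product quality. \emph{Journal of Economic Theory}, 18:301--317.

\bibitem[Myerson(1981)]{myerson}
Myerson, R.~B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6:58--73.

\bibitem[N\"oldeke and Samuelson(2007)]{ns}
N\"oldeke, G. and Samuelson, L. (2007). Optimal bunching without optimal control. \emph{Journal of Economic Theory}, 134:405--420.

\bibitem[Topkis(1978)]{topkis}
Topkis, D.~M. (1978). Minimizing a submodular function on a lattice. \emph{Operations Research}, 26:305--321.

\bibitem[Wilson(1993)]{wilson}
Wilson, R. (1993). \emph{Nonlinear Pricing}. Oxford University Press.

\end{thebibliography}

\end{document}
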